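\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem:Main}{Theorem~\ref{T:Main}}
\newtheorem*{theorem:Galois}{Theorem~\ref{T:Galois}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\oF}{\overline{\mathbb{F}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Alt}{\mathfrak{A}}
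\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}

\title[Galois groups of twisted Goss $L$-functions]{Irreducibility and Galois groups \\ of twisted Goss $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11M38; Secondary 11G09, 11R32}


\begin{abstract}
We determine how the Goss $L$-function of a Drinfeld module, or of any $\tau$-sheaf on the affine line, factors when it is twisted by a generic Dirichlet character of large type.  If the sheaf is irreducible, then the special value is an absolutely irreducible polynomial in the character, apart from boundedly many local factors.  Under a mild further hypothesis the Galois group of the zeros is the full symmetric group.  We give applications to the distribution of $L$-values modulo a prime, to the special polynomials of Drinfeld modules, and to Taelman's class modules.
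\end{abstract}

\keywords{Drinfeld modules, Goss $L$-functions, Galois groups, Taelman class modules}

\maketitle

\section{Introduction} \label{S:Intro}

Anderson~\cite{And96} expressed the Dirichlet $L$-values of the Carlitz module in terms of logarithms of special points.  Chang, El-Guindy, and Papanikolas~\cite{CEP18} did the same for Drinfeld modules of every rank, and they deduced that each twisted value is transcendental.  These results concern one character at a time.  In this paper we ask how the zeros and special values of a Goss $L$-function vary with the character, and we show that they are as generic as they can be.

For complex $L$-functions over function fields, the corresponding question is answered by monodromy theorems such as those of Katz~\cite{Katz02} and Hall~\cite{Hall08}.  Following Chavdarov~\cite{Chavdarov97}, one deduces from them that most $L$-polynomials in a family have the largest Galois group that the functional equation allows.  Those arguments rest on $\ell$-adic methods that have no counterpart for coefficients of characteristic~$p$, and no functional equation is known for Goss $L$-functions.

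Let $\FF_q$ be a finite field of characteristic $p$.  Put $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, and $K_\infty=\FF_q((1/\theta))$, and write $A_+$ for the set of monic elements of $A$.  A \emph{prime} is an irreducible element of $A_+$.  Let $\cX_s$ be the $s$-dimensional affine space of polynomials
\[
  \beta=(t_1-\theta)\cdots(t_s-\theta),
\]
with the coefficients of $\beta$ as coordinates.  Following Pellarin~\cite{Pellarin12}, we attach to $\beta$ the character
\[
  \chi_\beta(a)=a(t_1)\cdots a(t_s), \quad a\in A_+,
\]
which we call a character of type $s$.  Every Dirichlet character with values in $\oF_q$ arises in this way, for some $s$ and some $t_i\in\oF_q$.

Now let $\Omega$ be any algebraically closed field containing $\FF_q$.  A $\tau$-sheaf of rank $r$ is given by an $r\times r$ matrix $\kappa$ over $\Omega[\theta]$ with nonzero determinant.  Drinfeld modules, Anderson $t$-motives, their reductions modulo a prime of the coefficient ring, and Artin representations in characteristic $p$ all provide examples.  The twist by $\chi_\beta$ of the $L$-function of $\kappa$ is a polynomial $L(\beta,T)$ in $\beta$ and $T$.  For a Drinfeld module $\phi$ over $A$ we obtain
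\[
  L(\beta,T)=\sum_{a\in A_+}\mu(a)\chi_\beta(a)\,T^{\deg a},
\]
where $\mu(a)$ are the Dirichlet coefficients studied in~\cite{CEP18}.  After the trivial zero coming from $\infty$ is removed, the value of $L(\beta,T)$ at $T=1$ is a polynomial $D_s$ on $\cX_s$.  The bad primes $P$ of $\kappa$ can contribute factors $1-c\chi_\beta(P)$ to $D_s$, which we call trivial.  Our main theorem says that nothing else splits off.

\begin{theorem:Main}
Suppose that $\kappa$ is irreducible.  For all sufficiently large $s$ we have $D_s=\Theta_s\Lambda_s$, where $\Theta_s$ is a product of boundedly many trivial polynomials and $\Lambda_s$ is irreducible over $\Omega$, of degree $rs/(q-1)+O(1)$.
\end{theorem:Main}

Since $L$-functions are multiplicative in exact sequences, the nontrivial irreducible factors of $D_s$ for an arbitrary $\kappa$ thus correspond to the Jordan--H\"older factors of $\kappa$.  Our second theorem concerns the polynomial $L_s^*(\beta,T)$ that remains when the trivial factors are removed from $L(\beta,T)$.  Its degree in $T$ is $N=rs/(q-1)+O(1)$.  The hypotheses (H1) and (H2), which are stated in \S\ref{S:Main}, ask for one or two sufficiently general Frobenius elements in each large degree.

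\begin{theorem:Galois}
Suppose that $\kappa$ is irreducible and satisfies \textup{(H1)}.  For all sufficiently large $s$ the polynomial $L_s^*(\beta,T)$ is separable in $T$, and its Galois group over $\Omega(\cX_s)$ contains the alternating group $\Alt_N$.  If $\kappa$ also satisfies \textup{(H2)}, then the Galois group is the symmetric group $\Sym_N$.
\end{theorem:Galois}

Both theorems apply to every Drinfeld module $\phi$ over $A$ of rank $r\geq 2$ without complex multiplication.  For such $\phi$ and large $s$ we deduce the following.
\begin{itemize}
\item Modulo almost every prime, the twisted special values are equidistributed as the field of values of the character grows, and the twisted $L$-functions factor like random polynomials (Corollary~\ref{C:Stats}).
\item For almost all characters of type $s$ modulo any prime of large degree, and also at an explicit infinite set of negative integers, the Goss $L$-function of $\phi$ has Galois group containing $\Alt_N$ (Corollary~\ref{C:Goss}).
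\item When $\phi$ has a period of the appropriate sign, the class number that occurs in the value $L(\phi^\vee,\chi_\beta,0)$ of~\cite{CEP18} is irreducible up to a factor of bounded degree (Corollary~\ref{C:Class}).
\end{itemize}

The proofs start from the familiar fact that replacing $\beta$ by $\beta m^{q-1}$, with $m\in A_+$, removes the Euler factors at the primes dividing $m$.  There are then two steps.
\begin{itemize}
\item If $m$ is a high power of a prime, then deforming $\beta m^{q-1}$ deforms the cohomology as freely as possible (Proposition~\ref{P:Normal}).  It follows that all nontrivial factors of $D_s$ come from a single irreducible factor of $D_{s'}$ for some $s'>s$.
\item A descent shows that $D_{s'}$ has no further nontrivial factor that is invisible in type $s$ (Proposition~\ref{P:Small} and the argument following it).
\end{itemize}
The first step uses a Kummer-theoretic independence argument of a standard kind (cf.~\cite{Ribet79}, \cite{CP12}).

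Most earlier work on these families concerns rank one.  Angl\`es, Pellarin, and Tavares Ribeiro~\cite{APT16} introduced the generic class modules of the Carlitz module, and Angl\`es and Tavares Ribeiro~\cite{AT17} proved analogues of Greenberg's conjectures for them.  Demeslay~\cite{Demeslay} extended Taelman's class formula~\cite{Taelman12} to this setting in every rank.  Perkins~\cite{Perkins14} computed the degrees of the several-variable special polynomials of the zeta function, and Grishkov and Logachev~\cite{GL} studied the varieties on which twists of the Carlitz module have high analytic rank.  We are not aware of an earlier result on the factorization or the Galois group of the generic twist in higher rank.

Our results have two limitations.  The lower bound on $s$ is not effective.  Also, the type $s$ is small compared with the conductor in all of our applications, so we prove nothing about a typical character modulo a given prime or about a typical negative integer.

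Here is the plan of the paper.  We fix notation in \S\ref{S:Notation}, and we define special values and their trivial factors in \S\ref{S:Values}.  In \S\ref{S:Main} we state the main theorems and derive the applications.  Theorem~\ref{T:Main} is proved in \S\ref{S:Deform} (deformations) and \S\ref{S:Descent} (descent), and Theorem~\ref{T:Galois} is proved in \S\ref{S:Galois}.  Some examples are collected in \S\ref{S:Examples}.

\section{Notation and setting} \label{S:Notation}

We put
\[
  R=\Omega[\theta],\quad F=\Omega(\theta),\quad u=1/\theta,\quad F_\infty=\Omega((u)),
\]
and we let $\sigma$ be the $\Omega$-linear endomorphism $\theta\mapsto\theta^q$ of these rings.  Fix $\kappa\in\GL_r(F)$ whose entries have no poles in $\oF_q$.  We let
\[
  \tau=\kappa\sigma,\quad \tau_\beta=\beta\kappa\sigma
\]
act on column vectors, and we put $M=R^r$ and $M_\infty=F_\infty^r$.  We call $\kappa$ \emph{irreducible} if $0$ and $F^r$ are the only $\tau$-stable $F$-subspaces of $F^r$.  This property is unaffected when $\kappa$ is multiplied by an element of $F^\times$.  It is also preserved when $\Omega$ is enlarged.  Indeed, the stable subspaces whose echelon bases have entries of bounded degree form a constructible set defined over $\Omega$, to which the Nullstellensatz applies.

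Let $P$ be a prime of degree $f$ with a root $x\in\oF_q$.  We set
\begin{gather*}
  \kappa_P=\kappa(x)\kappa(x^q)\cdots\kappa\bigl(x^{q^{f-1}}\bigr),\\
  E_P(\beta,T)=\det{}_\Omega\bigl(1-T\tau_\beta\mid M/PM\bigr)=\det\bigl(1-\chi_\beta(P)\kappa_PT^f\bigr),
\end{gather*}
and we abbreviate $E_P(\beta,1)$ to $E_P$.  Here $\chi_\beta(P)$ is the product of the values of $\beta$ at the roots of $P$, a formula that makes sense for every $\beta\in R$.  We call $P$ \emph{good} if $\det\kappa_P\neq0$.  All but finitely many primes are good.

\begin{lemma} \label{L:Binomial}
Let $s\geq2$ and $c\in\Omega^\times$.  The polynomial $1-c\chi_\beta(P)$ on $\cX_s$ is irreducible of degree $\deg P$.  Polynomials of this form for different primes are coprime.
\end{lemma}

\begin{proof}
The affine functions $\beta\mapsto\beta(x)$, for $x\in\Omega$, have pairwise non-proportional linear parts.  A nonconstant factor of $1-c\chi_\beta(P)$ has no zero on the hyperplane $\beta(x)=0$ if $P(x)=0$, and so it is constant there.  Its top form is therefore divisible by $\deg P$ distinct linear forms.  Both claims follow.
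\end{proof}

Suppose now that $\kappa$ has entries in $R$.  Its twisted $L$-function is
\[
  L(\beta,T)=\prod_PE_P(\beta,T)^{-1}.
\]
Anderson's trace formula states that for all large $n$,
\begin{equation} \label{E:Trace}
  L(\beta,T)=\det{}_\Omega\bigl(1-T\tau_\beta\mid M_\infty/(M+u^n\Omega[[u]]^r)\bigr).
\end{equation}
See~\cite{And00}, \cite[Thm.~3]{Taelman12}, and for general coefficients~\cite[Ch.~8]{BP09}, \cite[\S 3.2]{Demeslay}.  We note that $L(\beta,T)=L(T\beta,1)$.

Finally, let $\phi$ be a Drinfeld module of rank $r$ over $A$, given by
\[
  \phi_\theta(x)=\theta x+g_1x^q+\cdots+g_rx^{q^r}.
\]
Let $t$ be a new variable, let $\Omega$ be an algebraic closure of $\FF_q(t)$, and put
\[
  \kappa_\phi=\begin{pmatrix} g_1&\cdots&g_{r-1}&g_r\\ t-\theta&&&0\\ &\ddots&&\vdots\\ &&t-\theta&0\end{pmatrix}.
\]
This is $t-\theta$ times the inverse of the companion matrix that defines the $t$-motive of $\phi$.  If the reduction of $\phi$ modulo $P$ has rank $r_0$, then $\kappa_\phi$ is block triangular modulo $P$.  One block is the matrix attached to the reduction, and the other is strictly triangular.  Hence the nonzero eigenvalues of $(\kappa_\phi)_P$ are $P(t)/x_1,\dots,P(t)/x_{r_0}$, where the $x_i$ are the Frobenius eigenvalues of the reduction.  It follows that
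\begin{equation} \label{E:Lphi}
  L(\beta,T)=\sum_{a\in A_+}\mu(a)|_{\theta=t}\,\chi_\beta(a)\,T^{\deg a},
\end{equation}
where $\mu$ is the function of~\cite[\S 3]{CEP18}.

\section{Special values and trivial factors} \label{S:Values}

We treat two kinds of special values together.  In each case we put $M'=M+\kappa M$, and we define subspaces $\Gamma'_\beta\subseteq\Gamma_\beta\subseteq M_\infty$ with $\Gamma_\beta=(1-\tau_\beta)^{-1}(\Gamma'_\beta)$.
\begin{enumerate}
\item[(I)] The entries of $\kappa$ lie in $R$, so that $M'=M$.  We take $\Gamma_\beta=\Gamma'_\beta$ to be the space of vectors killed by a power of $1-\tau_\beta$.
\item[(II)] We have $\kappa=\kappa_\phi/(t-\theta)$, so that $M'=(t-\theta)^{-1}R\oplus R^{r-1}$.  We take $\Gamma'_\beta=0$ and $\Gamma_\beta=\ker(1-\tau_\beta)$, and we consider only those $s$ for which $\dim\Gamma_\beta=1$.
\end{enumerate}
Case (II) is needed only for Corollary~\ref{C:Class}.

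For $\beta\in\cX_s$ and $v\in M_\infty$ we have $\ord_u(\tau_\beta v)=q\ord_u(v)-s+O(1)$.  So the orders of the nonzero elements of $\Gamma_\beta$ are bounded on both sides, and $\Gamma_\beta$ has finite dimension $\nu$.  The unit
\[
  w_\beta=\prod_{i\geq0}\sigma^i\bigl(\beta/(-\theta)^s\bigr)\in1+u\Omega[[u]]
\]
satisfies $\tau_\beta w_\beta=w_\beta\tau_{(-\theta)^s}$, and so $\Gamma_\beta=w_\beta\Gamma_{(-\theta)^s}$.  For $m\in A_+$ we have $\sigma(m)=m^q$, and so
\begin{equation} \label{E:Conj}
  m\,\tau_{\beta m^{q-1}}=\tau_\beta\,m.
\end{equation}
Taking $m=\theta$, we see that $\nu$ depends only on $s$ modulo $q-1$, and that $\Gamma_\beta\subseteq u\Omega[[u]]^r$ for large $s$.  From now on $s$ is large and lies in a fixed class modulo $q-1$.

Choose $n=s/(q-1)+O(1)$ so that $\tau_\beta$ raises the order of every nonzero element of $\fD=u^n\Omega[[u]]^r$.  Then $1-\tau_\beta$ is bijective on $\fD$.  In particular $\Gamma_\beta\cap\fD=0$, and the sums $M+\Gamma_\beta+\fD$ and $M'+\Gamma'_\beta+\fD$ are direct.  The spaces
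\[
  V_\beta=M_\infty/(M+\Gamma_\beta+\fD),\quad V'_\beta=M_\infty/(M'+\Gamma'_\beta+\fD)
\]
have the same dimension.  Since $w_\beta$ does not change leading terms, they have bases that are independent of $\beta$.  We define the polynomial $D_s$ on $\cX_s$ by
\[
  D_s(\beta)=\det\bigl(1-\tau_\beta:V_\beta\to V'_\beta\bigr).
\]
It is well defined up to a factor in $\Omega^\times$, and we write $\doteq$ for equality up to such a factor.  In case (I), formula~\eqref{E:Trace} lets us normalize it as
\begin{equation} \label{E:DL}
  D_s(\beta)=\frac{L(\beta,T)}{(1-T)^\nu}\bigg|_{T=1}.
\end{equation}
In case (II), the matrix of $1-\tau_\beta$ has entries of degree at most one in $\beta$.  In both cases we conclude that
\begin{equation} \label{E:DegBound}
  \deg D_s\leq\frac{rs}{q-1}+O(1).
\end{equation}

For $m\in A_+$ put $\delta(m)=(q-1)\deg m$.  If $G$ is a polynomial on $\cX_{s+\delta(m)}$, we define its restriction to $\cX_s$ by
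\[
  G^{[m]}(\beta)=G(\beta m^{q-1}).
\]
By~\eqref{E:Conj}, multiplication by $m$ gives identifications
\begin{equation} \label{E:Vm}
\begin{split}
  V_{\beta m^{q-1}}&=M_\infty/(mM+\Gamma_\beta+\fD),\\
  V'_{\beta m^{q-1}}&=M_\infty/(mM'+\Gamma'_\beta+\fD).
\end{split}
\end{equation}
These spaces are extensions of $V_\beta$ and $V'_\beta$ by $M/mM=M'/mM'$.  Since $\tau_\beta$ is nilpotent on $PM/P^kM$, and since every unit on $\cX_s$ is constant, we obtain
\begin{equation} \label{E:Pad}
  D_{s+\delta(m)}^{[m]}\doteq D_s\prod_{P\mid m}E_P.
\end{equation}

We next identify the factors that come from bad primes.  On $M[1/P]/M$ the map $\tau$ multiplies the pole order by $q$, up to a bounded error.  Its eigenvectors with nonzero eigenvalues therefore have bounded pole order, and so there are finitely many such eigenvalues.  Let $C_P\subseteq\Omega^\times$ be the set of their $(\deg P)$-th powers.  This set is empty if $P$ is good, and it does not change when $\Omega$ is enlarged.  The finitely many polynomials
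\[
  1-c\chi_\beta(P),\quad c\in C_P,
\]
will be called \emph{trivial}.  We call $\beta$ \emph{regular} if there is no $v\in F^r\setminus M$ with $(1-\tau_\beta)v\in M'$.

\begin{lemma} \label{L:Regular}
Fix $s$.
\begin{enumerate}
\item[(a)] There is a finite set $\Xi\subseteq\Omega$ such that $\beta\in\cX_s$ is regular whenever it has no root in $\Xi$ and no trivial polynomial vanishes at $\beta$.  In case \textup{(I)} the same set serves for all nonzero constant multiples of $\kappa$.
\item[(b)] If an irreducible hypersurface $Y\subseteq\cX_s$ is not defined by a trivial polynomial, then it contains a dense open set of regular points.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in F^r\setminus M$ satisfy $(1-\tau_\beta)v\in M'$, and let $n(y)\geq0$ be its pole order at $y\in\Omega$.  Exclude the point $y=t$ in case (II).  Then $v$ and $\beta\kappa\sigma(v)$ have the same polar part at $y$.  Hence $n(y)>0$ implies $n(y^q)>0$, and if $\kappa$ is invertible at $y$, then
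\begin{equation} \label{E:Poles}
  n(y)\geq q\,n(y^q)-\ord_y\beta.
\end{equation}
If $v$ has poles outside $\oF_q$, then we are in case (II) and these poles are $t,t^{1/q},\dots,t^{1/q^{i-1}}$ for some $i\geq1$.  By~\eqref{E:Poles}, $\beta$ has a multiple root at $t^{1/q^i}$, and summing~\eqref{E:Poles} over $y=t^{1/q},\dots,t^{1/q^i}$ gives $i\leq s$.  This confines $\beta$ to a closed set of codimension two.

Otherwise the polar part of $v$ at some prime $P$ is a nonzero $\tau_\beta$-fixed vector in $M[1/P]/M$.  If $P$ is good, then summing~\eqref{E:Poles} over its roots gives $\deg P\leq s$.  Thus $P$ lies in a finite set.  Suppose that $\chi_\beta(P)\neq0$.  In the $P$-adic completion of $R$ we can write $\beta=\rho\,z/\sigma(z)$, where $z$ is a unit and $\rho\in\Omega$ satisfies $\rho^{\deg P}=\chi_\beta(P)$.  To see this, solve the equation modulo $P$ and correct by a convergent product, as in the definition of $w_\beta$.  So $\tau_\beta$ is conjugate to $\rho\tau$ on $M[1/P]/M$, and therefore $\chi_\beta(P)^{-1}\in C_P$.

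This proves (a).  It also proves (b), unless $Y$ is a hyperplane consisting of the polynomials $\beta=(x-\theta)\beta_1$ with $x\in\oF_q$.  In that case we apply the last paragraph to $(x-\theta)\kappa$ and $\beta_1\in\cX_{s-1}$.
\end{proof}

\section{The main theorems and their applications} \label{S:Main}

\begin{theorem} \label{T:Main}
Suppose that $\kappa$ is irreducible, and that we are in case \textup{(I)} or \textup{(II)}.  For all sufficiently large $s$ we have $D_s=\Theta_s\Lambda_s$, where $\Theta_s$ is a product of boundedly many trivial polynomials and $\Lambda_s$ is irreducible over $\Omega$, of degree $rs/(q-1)+O(1)$.
\end{theorem}

Now suppose that $\kappa$ has entries in $R$.  Let $L_s^*(\beta,T)$ be the polynomial obtained from $L(\beta,T)$, for $\beta\in\cX_s$, by removing all factors $1-cT$ with $c\in\Omega^\times$ and all factors $1-c\chi_\beta(P)T^{\deg P}$ with $c\in C_P$.  Let $N=N_s$ be its degree in $T$.  We will see in \S\ref{S:Galois} that $N_s=rs/(q-1)+O(1)$.  We consider two hypotheses.
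\begin{enumerate}
\item[(H1)] For every large $f$ there is a good prime $P$ of degree $f$ such that $\kappa_P$ has distinct eigenvalues and nonzero trace.
\item[(H2)] The matrix $\kappa$ is defined over a subfield $\Omega_0\subseteq\Omega$, and for every large $f$ there are two primes as in (H1) for which the actions of $\Gal(\Omega_0^\sep/\Omega_0)$ on the eigenvalues have different sign characters.
\end{enumerate}

\begin{theorem} \label{T:Galois}
Suppose that $\kappa$ is irreducible and satisfies \textup{(H1)}.  For all sufficiently large $s$ the polynomial $L_s^*(\beta,T)$ is separable in $T$, and its Galois group over $\Omega(\cX_s)$ contains $\Alt_N$.  If $\kappa$ also satisfies \textup{(H2)}, then the Galois group is $\Sym_N$.
\end{theorem}

\begin{remark} \label{R:Rational}
If $\kappa$ and $D_s$ are defined over $\Omega_0$, then so is $\Lambda_s$.  Indeed, the conjugates of a trivial polynomial are trivial.  So the irreducible factor of $D_s$ over $\Omega_0$ that is divisible by $\Lambda_s$ is a power of $\Lambda_s$, and $\Lambda_s$ divides $D_s$ only once.  The same argument applies to $L_s^*$, once it is known to be irreducible.
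\end{remark}

The two theorems are proved in \S\ref{S:Deform}--\S\ref{S:Galois}.  In the rest of this section, $\phi$ is a Drinfeld module over $A$ of rank $r\geq2$ with $\End_{\overline K}(\phi)=A$.  For a prime $v$ we fix a root $\xi_v\in\oF_q$ and put $\FF_v=\FF_q(\xi_v)$.

\begin{proposition} \label{P:Drinfeld}
The matrix $\kappa_\phi$ is irreducible and satisfies \textup{(H1)} and \textup{(H2)} with $\Omega_0=\FF_q(t)$.  For all but finitely many $v$, the same holds for $\kappa_\phi|_{t=\xi_v}$ with $\Omega=\oF_q$ and $\Omega_0=\FF_v$.
\end{proposition}

\begin{proof}
The $\tau$-fixed vectors of $\kappa_\phi|_{t=\xi_v}$ over $K^\sep$ form a representation of $\Gal(K^\sep/K)$ over $\FF_v$, which agrees with $\phi[v]$ up to duality and a twist by a character.  For good $P$, the matrix $\kappa_P$ has the characteristic polynomial of geometric Frobenius.  By Pink and R\"utsche~\cite{PR09}, the Galois image on $\phi[v]$ is $\GL_r(\FF_v)$ for all but finitely many $v$.  Taking commutators, we see that for all but finitely many $v$ the image of $\Gal(K^\sep/K\oF_q)$ in our representation contains $\SL_r(\FF_v)$.

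A $\tau$-stable subspace of $\oF_q(\theta)^r$ is defined over $\FF_{q^n}(\theta)$ for some $\FF_{q^n}\supseteq\FF_v$.  On this field $\sigma^n$ is the $q^n$-th power map.  So over $K^\sep$ the subspace is spanned by its $\tau^n$-fixed vectors, and these form an $\FF_{q^n}$-subspace of our representation that is stable under $\SL_r(\FF_v)$.  This proves irreducibility.

By the Chebotarev theorem, the Frobenius classes of the primes of any large degree cover a coset of $\SL_r(\FF_v)$.  When $\FF_v$ is large, each coset contains an element with nonzero trace and distinct eigenvalues that all lie in $\FF_v$.  It also contains such an element with exactly two eigenvalues outside $\FF_v$.  This gives (H1) and (H2).

The assertions for $\kappa_\phi$ follow from those for one $v$.  A stable subspace reduces to a stable subspace of the same dimension, for the Gauss valuation at a place of $\Omega$ above $v$.  The conditions (H1) and (H2) lift directly.
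\end{proof}

For the first application, fix $v$ as in the proposition and an integer $j\geq0$, and take $\kappa=(\xi_v-\theta)^j\kappa_\phi|_{t=\xi_v}$.  This matrix is again irreducible and satisfies (H1) and (H2), and
\[
  L(\beta,T)=\sum_{a\in A_+}\bigl(\mu(a)a^j\bmod v\bigr)\,\chi_\beta(a)\,T^{\deg a}.
\]
When $j>0$ and $j\equiv-1\pmod{\#\FF_v^\times}$, the value at $T=1$ is the reduction of the $v$-adic counterpart of $L(\phi^\vee,\chi_\beta,0)=\sum\mu(a)\chi_\beta(a)/a$.

\begin{corollary} \label{C:Stats}
Let $s$ be large, let $\FF_Q\supseteq\FF_v$, and choose $\beta\in\cX_s(\FF_Q)$ uniformly at random.
\begin{enumerate}
\item[(a)] The factorization type of $L_s^*(\beta,T)\in\FF_Q[T]$ is distributed as the cycle type of a random element of $\Sym_N$, up to an error $O_s(Q^{-1/2})$.
\item[(b)] The probability that $\Lambda_s(\beta)=0$ is
\[
  Q^{-1}\bigl(1+O(s^2Q^{-1/2}+s^{13/3}Q^{-1})\bigr).
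\]
The same estimate holds for the probability that $D_s(\beta)=c$, for all but $O(s)$ values $c\in\FF_Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{T:Galois} and the Chebotarev theorem for varieties over finite fields.  For (b), Cafure and Matera~\cite{CM06} show that an absolutely irreducible hypersurface of degree $e$ in affine $s$-space has $Q^{s-1}$ rational points, up to an error of at most $e^2Q^{s-3/2}+5e^{13/3}Q^{s-2}$.  This applies to $\Lambda_s$.  Since $\deg\Lambda_s>\frac12\deg D_s$, the polynomial $D_s$ is not of the form $g(h)$ with $g$ a one-variable polynomial of degree at least two.  By the Stein--Lorenzini inequality~\cite{Najib05}, $D_s-c$ is therefore absolutely irreducible for all but at most $\deg D_s$ values of $c$.
\end{proof}

We now return to $\kappa=\kappa_\phi$, so that $L(\beta,T)$ is given by~\eqref{E:Lphi}.  By Remark~\ref{R:Rational} and Gauss's lemma, $L_s^*$ lies in $\FF_q[t,t_1,\dots,t_s,T]$.  Substituting roots of a prime $\wp$ for the $t_i$ gives the twists of the Goss $L$-function of $\phi$ by Dirichlet characters modulo $\wp$.  Substituting $t_i=t^{Q^i}$, with $Q$ a power of $q$, gives Goss's special polynomial (see~\cite[Ch.~8]{Goss})
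\begin{equation} \label{E:Special}
  \sum_{a\in A_+}\bigl(\mu(a)a^j\bigr)\big|_{\theta=t}\,T^{\deg a},\quad j=Q+Q^2+\cdots+Q^s.
\end{equation}

\begin{corollary} \label{C:Goss}
Let $s$ be large.
\begin{enumerate}
\item[(a)] Let $\wp$ be any prime of degree $d$.  For all but a proportion $O_s(1/d)$ of the $s$-tuples of roots of $\wp$, the specialization of $L_s^*$ has degree $N$, and its Galois group over $\oF_q(t)$ contains $\Alt_N$.
\item[(b)] For every sufficiently large power $Q$ of $q$, the factor of~\eqref{E:Special} obtained from $L_s^*$ has degree $N$, and its Galois group over $\FF_q(t)$ contains $\Alt_N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $t_0=t$.  For $0\leq l\leq s$, let $k_l$ be an algebraic closure of the field generated by the $t_i$ with $i\neq l$.  We claim that the Galois group of $L_s^*$ over $k_l(t_l)$ contains $\Alt_N$.  It is subnormal in the Galois group over $\oF_q(t,\cX_s)$, which is $\Sym_N$, so we need only show that it is nontrivial.

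If it were trivial, then the reciprocal roots of $L_s^*$ would be polynomials in $t_l$, with coefficients integral over the polynomial ring in the other variables.  By symmetry we may assume $l\leq1$.  Specialize the last $\delta(P)$ variables so that $\beta=\beta_1P^{q-1}$, where $P$ is good of degree $f>r$.  The reciprocal roots now include all solutions of $\lambda^f=\alpha\chi_{\beta_1}(P)$, where $\alpha$ runs through the eigenvalues of $\kappa_P$.  But $\chi_{\beta_1}(P)$ is not an $f$-th power in the variable $t_1$, and $\det\kappa_P\doteq P(t)^{r-1}$, with a constant factor in $\FF_q^\times$, is not an $f$-th power in the variable $t$.  This proves the claim.

By the claim for $l=0$ and the Bertini--Noether theorem, the conclusion of (a) holds for all $(t_1,\dots,t_s)\in\oF_q^s$ outside a fixed hypersurface.  This hypersurface contains $O_s(d^{s-1})$ tuples of roots of $\wp$, which proves (a).

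For (b), put $n=s+2$ and take variables $t_i$ indexed by $i\in\ZZ/n\ZZ$.  Let $\widetilde X$ be the variety that parametrizes a point $(t_i)$ together with, for each $i$, an ordering of the reciprocal roots of $L_s^*(t_i,t_{i+1},\dots,t_{i+s},T)$.  We require these $N$ roots to be distinct and nonzero.  Then $\widetilde X$ is an $\Sym_N^n$-torsor over an open subset of affine $n$-space.  For each $l$, the claim gives a normal subgroup of its geometric monodromy group that is trivial in the one factor not involving $t_l$, and whose projection to every other factor contains $\Alt_N$.  Iterated commutators of these subgroups show that the monodromy group contains $\Alt_N^n$.

Let $X$ be a geometric component of $\widetilde X$, let $\varrho$ be the shift $i\mapsto i+1$, and let $\Phi$ be the $Q$-th power Frobenius.  Choose $\gamma\in\Sym_N^n$ with $\Phi(X)=\gamma\varrho(X)$.  For $a\in\Alt_N^n$, the map $(a\gamma\varrho)^{-1}\Phi$ defines an $\FF_Q$-structure on $X$.  Its degree is independent of $Q$, because $a\gamma\varrho$ only permutes coordinates.  For large $Q$ the Lang--Weil estimate thus gives $y\in X$ with $\Phi(y)=a\gamma\varrho(y)$.  At this point $t_{i+1}=t_i^Q$, and $\Phi^n$ permutes the roots for $i=0$ by the product of the components of $a\gamma$, in a fixed order.  As $a$ varies, this product runs through a coset of $\Alt_N$.

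So the Galois group in (b) contains elements of every cycle type of one parity.  It contains an $N$-cycle or elements of types $(N-1,1)$ and $(N-2,2)$, and hence it is transitive.  It also contains an $\ell$-cycle for a prime number $\ell$ with $N/2<\ell<N-2$.  By Jordan's theorem it contains $\Alt_N$.
\end{proof}

The last application concerns $L(\phi^\vee,\chi_\beta,0)$ itself.  Let $k=\FF_q(\cX_s)$, let $\beta$ be the generic point of $\cX_s$, and let $t$ act on $k((u))$ by
\[
  \phi_\beta=\theta+\sum_{i=1}^rg_i(\beta\sigma)^i.
\]
If $\exp_\beta$ is the associated exponential, then the generic class module is
\[
  H_s=k((u))\big/\bigl(k[\theta]+\exp_\beta(k((u)))\bigr).
\]
By Demeslay~\cite{Demeslay}, it has finite dimension over $k$.  Let $B_s\in k[t]$ be the characteristic polynomial of $t$ on $H_s$.  The class formula of~\cite{Demeslay} says that $L(\phi^\vee,\chi_\beta,0)$ is $B_s|_{t=\theta}$ times a generator of the $k[\theta]$-module $\exp_\beta^{-1}(k[\theta])$.  Put $\zeta=(-\theta)^{1/(q-1)}$.

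\begin{corollary} \label{C:Class}
Suppose that $s$ is large and that $\phi$ has a nonzero period in $\zeta^sK_\infty$.  Then $B_s$ lies in $\FF_q[\cX_s,t]$ and has an absolutely irreducible factor of degree $s/(q-1)+O(1)$ in $t$.  The complementary factor has bounded degree, and it lies in $\FF_q[t]$ if $g_r\in\FF_q^\times$.  In particular, $H_s$ is the direct sum of a simple $k[t]$-module and a module of bounded dimension.
\end{corollary}

\begin{proof}
Put $U_n=k((u))/(k[\theta]+u^nk[[u]])$.  For suitable $n=s/(q-1)+O(1)$, the map $\exp_\beta$ is bijective on $u^nk[[u]]$, and so its image is the $k[t]$-module generated by this ball.  Therefore
\[
  H_s=\operatorname{coker}\bigl(t-\phi_\beta:U_{n+1}[t]\to U_n[t]\bigr).
\]
The two free modules have ranks $n$ and $n-1$, and $H_s$ is torsion, so the kernel has rank one.

Write $\exp_\phi(z)=\sum\alpha_iz^{q^i}$, and let $\pi\in\zeta^sK_\infty$ be a nonzero period.  Its Anderson generating function gives the nonzero series
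\[
  y=\zeta^{-s}\sum_{i\geq0}\frac{\alpha_i\pi^{q^i}}{\theta^{q^i}-t}\in\FF_q[t]((u)),
\]
and the functional equation of $\exp_\phi$ shows that $(t-\phi_\beta)(w_\beta y)=0$.  So the kernel above is generated by $w_\beta y_0$, where $y_0\in\FF_q[t]^n$ has coprime coordinates and is proportional to the truncation of $y$.  The vector of signed maximal minors of $t-\phi_\beta$ is then $B\,w_\beta y_0$ for some $B\in\FF_q[\cX_s,t]$, and $B$ generates the Fitting ideal of $H_s$.  One of these minors is the characteristic polynomial of a matrix of size $n-1$ whose entries have degree at most $r$ in $\beta$.  It follows that $B\in\FF_q^\times B_s$, and that
\begin{equation} \label{E:Weights}
  \deg_\beta G\leq r\deg_tG\quad\text{for every factor $G$ of $B_s$.}
\end{equation}

Now take $\kappa=\kappa_\phi/(t-\theta)$.  In the coordinates $v_1$ and $v_{i+1}-\beta\sigma(v_i)$ on the source, the map $1-\tau_\beta$ is triangular, with diagonal entries $(t-\theta)^{-1}(t-\phi_\beta),1,\dots,1$.  Hence $\dim\Gamma_\beta=1$, and we are in case (II).  Moreover, $D_s$ is the minor that omits the first nonzero coordinate of $w_\beta y_0$.  This coordinate lies in $\FF_q[t]$, so $D_s\doteq B_s$.

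By Theorem~\ref{T:Main} and Remark~\ref{R:Rational}, we can scale $\Lambda_s$ to be an absolutely irreducible factor of $B_s$ in $\FF_q[\cX_s,t]$.  The complementary factor is $\Theta_s$ times a function of $t$, and $\Theta_s=1$ when every prime is good.  Finally, \eqref{E:Weights} gives $\deg_t\Lambda_s\geq s/(q-1)-O(1)$, while $\deg_tB_s\leq n-1$.
\end{proof}

\section{Deformation results} \label{S:Deform}

From now on $\kappa$ is irreducible.  The following proposition is the local input to both theorems.

\begin{proposition} \label{P:Normal}
Let $\beta\in\cX_s$ be regular, and let $P$ be a prime.  Put $m=P^k$ and $s'=s+\delta(m)$.  The following hold for all sufficiently large $k$.
\begin{enumerate}
\item[(a)] The polynomial $D_{s'}$ is nonzero, and the scheme $D_{s'}=0$ is normal at $\beta m^{q-1}$ if it passes through this point.  In particular, at most one irreducible factor of $D_{s'}$, counted with multiplicity, vanishes there.
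\item[(b)] In case \textup{(I)} with $\nu=0$, the hypersurface $L=0$ in $\cX_{s'}\times\mathbb{A}^1$ is likewise normal at $(\beta m^{q-1},1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first describe the kernel and cokernel of $1-\tau_\beta$ on the spaces~\eqref{E:Vm} in a way that does not depend on $k$.  Let $\widehat M$ be the $P$-adic completion of $M$, which is also that of $M'$.  Put
\[
  \cH=(M_\infty/\Gamma_\beta\oplus\widehat M)/M,\quad \cH'=(M_\infty/\Gamma'_\beta\oplus\widehat M)/M',
\]
where $M$ and $M'$ are embedded diagonally.  The space $\fD\oplus m\widehat M$ embeds in both, the map $1-\tau_\beta$ is bijective on it, and the quotients are the spaces~\eqref{E:Vm}.  So for every $k\geq1$ the kernel and cokernel in question are those of $1-\tau_\beta:\cH\to\cH'$.  Let $\cF$ be the kernel and $\cG$ the dual of the cokernel.  They have the same finite dimension $e$, and we may assume $e\geq1$.

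An element of $\cF$ is represented by a pair $f=(f_\infty,f_P)$ such that
\begin{equation} \label{E:Cocycle}
  (1-\tau_\beta)f_P=h,\quad(1-\tau_\beta)f_\infty\in h+\Gamma'_\beta,\quad\text{for some }h\in M'.
\end{equation}
Its image in $V_{\beta m^{q-1}}$ is $f_\infty-a$, where $a\in M$ is congruent to $f_P$ modulo $m$.  An element of $\cG$ is determined by its restriction to $M_\infty$, which kills $\fD$ and $PM'$.  It therefore has the form $v\mapsto\Res_\infty(gv\,d\theta)$, for a row vector $g\in F^r$ with $PgM'\subseteq R$.

Let $S$ be the $e\times e$ Schur complement of the family $1-\tau_{\beta'}:V_{\beta'}\to V'_{\beta'}$, for $\beta'\in\cX_{s'}$ near $\beta m^{q-1}$.  It vanishes at $\beta m^{q-1}$, and $D_{s'}$ is a unit times $\det S$.  The hypersurface of singular $e\times e$ matrices is normal.  So for (a) it is enough to show that the differential of $S$ at $\beta m^{q-1}$ is surjective.  This also gives (b), because $T$ can be carried along as an extra parameter.

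We use the directions
\[
  \beta'=\beta m^{q-1}(1+\epsilon),\quad\epsilon\in m^{1-q}R\cap u^{n'}\Omega[[u]],
\]
where $n'$ is large and independent of $k$.  For these $\beta'$, multiplication by $m$ still identifies $V_{\beta'}$ and $V'_{\beta'}$ with the spaces~\eqref{E:Vm}, and it turns the map into $1-(1+\epsilon)\tau_\beta$.  Up to sign, the differential of $S$ thus sends $\epsilon$ to the bilinear form
\[
  (f,g)\mapsto\Res_\infty\bigl(\epsilon\,g\,\tau_\beta(f_\infty-a)\,d\theta\bigr).
\]
Fix representatives $f_1,\dots,f_e$ of a basis of $\cF$.  For large $n'$ the term involving $f_\infty$ has no residue.  The function $\epsilon\,g\,\tau_\beta a$ lies in $R[1/P]$.  Furthermore $\tau_\beta(a-f_P)\in m^q\widehat M$, while $\epsilon g$ has a pole of order at most $(q-1)k+1\leq qk$ at $P$.  By the residue theorem, our bilinear form is equal to
\begin{equation} \label{E:Pairing}
  (f,g)\mapsto\Res_P\bigl(\epsilon\,g\,\tau_\beta f_P\,d\theta\bigr),
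\end{equation}
where $\Res_P$ is the sum of the residues at the roots of $P$.  This expression does not involve $k$.  It remains to show that the forms~\eqref{E:Pairing}, for $\epsilon\in R[1/P]\cap u^{n'}\Omega[[u]]$, span all bilinear forms on $\cF\times\cG$.  Finitely many $\epsilon$ will then suffice, and they lie in $m^{1-q}R$ for all large $k$.

Suppose that they do not span.  Then there are $g_1,\dots,g_e\in\cG$, not all zero, such that $\omega=\sum g_i\,\tau_\beta f_{i,P}$ satisfies $\Res_P(\epsilon\omega\,d\theta)=0$ for all such $\epsilon$.  The functional $\epsilon\mapsto\Res_P(\epsilon\omega\,d\theta)$ on $R[1/P]$ is then $u$-adically continuous, so it equals $-\Res_\infty(\epsilon\omega_\infty\,d\theta)$ for some $\omega_\infty\in F_\infty$.  By Serre duality on $\PP^1$, the pair $(\omega,\omega_\infty)$ comes from a rational function.  In view of~\eqref{E:Cocycle}, the $F$-vector space
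\[
  \cN=\Bigl\{(g_1,\dots,g_e)\in(F^r)^e\Bigm|\sum g_if_{i,P}\in F\Bigr\}
\]
is nonzero.

Applying $\sigma$ and using~\eqref{E:Cocycle} again, we find that $\cN$ is stable under the map $\tau^\vee:g\mapsto\sigma(g)(\beta\kappa)^{-1}$, acting on each component.  The space of row vectors is irreducible for $\tau^\vee$, because the annihilator of a stable subspace is $\tau_\beta$-stable.  An endomorphism that commutes with $\tau^\vee$ has a $\sigma$-invariant characteristic polynomial.  So it has an eigenvalue in $\Omega$, and it is a scalar.  A minimal nonzero stable subspace of $\cN$ therefore has the form $\{(c_1g,\dots,c_eg)\mid g\in F^r\}$, with $c_i\in\Omega$ not all zero.

For $f=\sum c_if_i$ this means that $f_P\in F^r$.  Since $\beta$ is regular, \eqref{E:Cocycle} forces $f_P\in M$, and we may assume that $f_P=0$.  Then $h=0$, and $f_\infty\in(1-\tau_\beta)^{-1}(\Gamma'_\beta)=\Gamma_\beta$.  Thus $f=0$ in $\cH$, which contradicts the independence of the $f_i$.
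\end{proof}

We will apply Proposition~\ref{P:Normal} at points where a zero of the $L$-function meets a zero of $E_P$.  The next lemma provides such points in general position.  Let $\PP^s$ be the projective space of polynomials of degree at most $s$.  On it, $\beta(x)$ is a section of $\cO(1)$ for each $x\in\Omega$, and $\chi_\beta(P)$ is a section of $\cO(\deg P)$.

\begin{lemma} \label{L:Meet}
Let $W$ be an irreducible projective variety of dimension at least two with a finite morphism to $\PP^s$.  Let $\lambda$ be a nonzero section of $\cO(1)$ on $W$, and let $d\geq1$.  If $P$ has sufficiently large degree $f$ and $\alpha\in\Omega^\times$, then the locus $\lambda^f=\alpha\chi_\beta(P)$ is nonempty, and no nonzero section of $\cO(d)$ on $W$ vanishes on any of its components.
\end{lemma}

\begin{proof}
The locus is nonempty because $\cO(1)$ is ample.  Let $Y$ be a component, so that $Y$ is a prime divisor or $Y=W$.  If $\lambda$ vanishes on $Y$, then $Y$ is one of finitely many divisors, and some $\beta(x)$ with $P(x)=0$ vanishes on it.  At any point at most $s$ of the sections $\beta(x)$ vanish, so this happens for only finitely many $P$.

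Otherwise, choose a prime divisor of the normalization of $Y$ along which $\lambda$ vanishes.  At most $s$ of the sections $\beta(x)$ vanish along it, each to order at most $\deg Y$.  Comparing orders gives $f\leq s\deg Y$.  For large $f$ we thus have $\deg Y>d\deg W$, and the lemma follows.
\end{proof}

\section{Descent and completion of the proof} \label{S:Descent}

In this section all primes are good, and $m$ and $m'$ denote products of good primes.  Regular points exist by Lemma~\ref{L:Regular}, so Proposition~\ref{P:Normal} gives one $s$ with $D_s\neq0$.  There are good primes of every large degree, and so~\eqref{E:Pad} shows that $D_s\neq0$ for all large $s$.  We write $D_s=\Theta_s\Lambda_s$, where $\Theta_s$ is the largest divisor of $D_s$ that is a product of trivial polynomials.

\begin{lemma} \label{L:Stable}
There is $s_0\geq3$ such that the following hold for $s\geq s_0$.
\begin{enumerate}
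\item[(a)] The numbers $\deg\Theta_s$ and $\deg\Lambda_s-rs/(q-1)$ are independent of $s$, and $\Lambda_s$ is not constant.
\item[(b)] We have $\Lambda_{s+\delta(m)}^{[m]}\doteq\Lambda_s\prod_{P\mid m}E_P$.
\item[(c)] If $G$ divides $\Lambda_{s+\delta(P)}$, then $\deg G^{[P]}=\deg G$.  In particular, $\Lambda_{s+\delta(P)}$ is coprime to $E_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any prime $P$, good or bad, the restriction $(1-c\chi_\beta(P))^{[m]}$ equals $1-c\chi_\beta(P)$ if $P\nmid m$, and it equals $1$ if $P\mid m$.  For good $P$ we have $\deg E_P=r\deg P$.  By~\eqref{E:Pad} and Lemma~\ref{L:Binomial}, replacing $s$ by $s+\delta(P)$ therefore does not increase $\deg\Theta_s$, and it does not decrease $\deg D_s-rs/(q-1)$.  The latter quantity is bounded above by~\eqref{E:DegBound}.  Since $\deg P$ can be any large integer, both quantities are eventually constant.  This gives (a), and then (b) follows from~\eqref{E:Pad}.  By (a) and (b), restriction by $P$ preserves the degree of $\Lambda_{s+\delta(P)}$, and so it preserves the degree of each of its factors.
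\end{proof}

\begin{proposition} \label{P:Link}
Let $s\geq s_0$.  For every $P$ of sufficiently large degree there are a power $m$ of $P$ and an irreducible factor $Z$ of $\Lambda_{s+\delta(m)}$ such that $(\Lambda_{s+\delta(m)}/Z)^{[m]}$ is coprime to $\Lambda_s$.  In particular, $\Lambda_s$ divides $Z^{[m]}$, and $Z$ divides $\Lambda_{s+\delta(m)}$ only once.
\end{proposition}

\begin{proof}
Let $\alpha$ be an eigenvalue of $\kappa_P$, and let $X\subseteq\cX_s$ be the irreducible hypersurface $\alpha\chi_\beta(P)=1$.  Let $Y$ be a component of the hypersurface $\Lambda_s=0$.  Apply Lemma~\ref{L:Meet} to the closure of $Y$ in $\PP^s$, taking for $\lambda$ the coefficient of $(-\theta)^s$.  Together with Lemma~\ref{L:Regular}(b), this gives a regular point $\beta_Y\in X\cap Y$.

By Proposition~\ref{P:Normal}, we can choose $m$ so that for each $Y$ exactly one irreducible factor $Z_Y$ of $\Lambda_{s+\delta(m)}$, counted with multiplicity, vanishes at $\beta_Ym^{q-1}$.  Both $X$ and $Y$ pass through $\beta_Y$, and $\Lambda_{s+\delta(m)}^{[m]}$ vanishes on both.  Hence $Z_Y^{[m]}$ vanishes on $X$.  It therefore vanishes at $\beta_{Y'}$ for every component $Y'$, so $Z=Z_Y$ is independent of $Y$.  Finally, $(\Lambda_{s+\delta(m)}/Z)^{[m]}$ vanishes at none of the points $\beta_Y$.
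\end{proof}

Proposition~\ref{P:Link} says nothing about factors whose restriction is constant or divides $E_P$.  The next result is the main step in excluding them.

\begin{proposition} \label{P:Small}
For every integer $C\geq1$ there is $s(C)$ such that for $s\geq s(C)$ the polynomial $\Lambda_s$ has no nonconstant factor of degree at most $C$.
\end{proposition}

\begin{proof}
Let $G$ divide $\Lambda_s$, with $1\leq\deg G\leq C$.  We say that $G$ \emph{sees} $P^j$ if $G^{[P^j]}$ has a common factor with $E_P$.  We make two observations.
\begin{enumerate}
\item[(i)] If $G$ sees none of $P,P^2,\dots,P^k$ and $s-\delta(P^k)\geq s_0$, then $G^{[P^k]}$ divides $\Lambda_{s-\delta(P^k)}$ and has the same degree as $G$.  This follows from Lemma~\ref{L:Stable} by induction on $k$.
\item[(ii)] If $P_0,\dots,P_C$ are distinct, $m=\prod P_i^{j_i}$, and $s-\delta(m)\geq s_0$, then $G$ does not see all of the $P_i^{j_i}$.  Otherwise the nonzero polynomial $G^{[m]}$ would be divisible by a factor of each $E_{P_i}$, and these $C+1$ factors are pairwise coprime.
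\end{enumerate}

Choose $f$ so that there are at least $C+1$ good primes of each of the degrees $f$ and $f+1$.  Fix
\[
  s_1\geq s_0+(C+1)(f+1)(q-1)\quad\text{with}\quad\deg\Lambda_{s_1}>C.
\]
Choose $C+1$ distinct primes of degree greater than $f+1$ to which Proposition~\ref{P:Link} applies for $s_1$, and let $m_0,\dots,m_C$ be the corresponding powers.

Now suppose that $s$ is large.  By (ii) and (i), there is $m\in\{m_0,\dots,m_C\}$ such that $G^{[m]}$ divides $\Lambda_{s-\delta(m)}$ and has the same degree as $G$.  As long as the type is at least $s_1$, the same two observations let us restrict by some prime of degree $f$, or by some prime of degree $f+1$, and again obtain a divisor of $\Lambda$ of the same degree.  Every large integer is a sum of copies of $f$ and $f+1$.  So there is a product $m'$ of primes of these degrees such that $G^{[mm']}$ is a nonconstant divisor of $\Lambda_{s_1}$.

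We now restrict in the other order.  The polynomial $G^{[m']}$ divides $\Lambda_{s_1+\delta(m)}\prod_{P\mid m'}E_P$.  For $P\mid m'$ we have $E_P^{[m]}=E_P$, and this is coprime to $\Lambda_{s_1}$ by Lemma~\ref{L:Stable}(c).  Since $G^{[mm']}$ is not coprime to $\Lambda_{s_1}$, the factor $Z$ of Proposition~\ref{P:Link} must divide $G^{[m']}$.  This gives $\deg G\geq\deg Z\geq\deg\Lambda_{s_1}>C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Lemma~\ref{L:Stable}(a), it remains to prove that $\Lambda_s$ is irreducible.  Fix a good prime $P_0$ and a type
\[
  s_2\geq\max\bigl(s(r\deg P_0),\,s_0+\delta(P_0)\bigr).
\]
Let $m=P^k$ and $Z$ be given by Proposition~\ref{P:Link} for $s_2$, with $P\neq P_0$.  Put $s=s_2+\delta(mP_0^n)$, where $n\geq1$ is so large that $s-\delta(m)\geq s(r\deg P)$.

Let $G$ be an irreducible factor of $\Lambda_s$.  By Proposition~\ref{P:Small} and Lemma~\ref{L:Stable}(c), we have $\deg G^{[P]}>\deg E_P$.  So $G^{[P]}$ is divisible by an irreducible factor of $\Lambda_{s-\delta(P)}$.  We apply this argument $k$ times with $P$ and then $n$ times with $P_0$, and we find that $G^{[mP_0^n]}$ has a common factor with $\Lambda_{s_2}$.

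On the other hand, $G^{[P_0^n]}$ divides $\Lambda_{s_2+\delta(m)}E_{P_0}$, and $E_{P_0}^{[m]}=E_{P_0}$ is coprime to $\Lambda_{s_2}$.  Hence $Z$ divides $G^{[P_0^n]}$.  This holds for every irreducible factor $G$ of $\Lambda_s$.  But $Z$ divides
\[
  \Lambda_s^{[P_0^n]}\doteq\Lambda_{s_2+\delta(m)}E_{P_0}
\]
only once, so $\Lambda_s$ is irreducible.  By Proposition~\ref{P:Normal} the exponent $k$ may be any sufficiently large integer, and we take it to be a multiple of $\deg P_0$.  We have then treated all large $s\equiv s_2\pmod{\delta(P_0)}$, and finitely many choices of $s_2$ complete the proof.
\end{proof}

\section{Galois groups} \label{S:Galois}

In this section we prove Theorem~\ref{T:Galois}.  The matrix $\kappa$ has entries in $R$, is irreducible, and satisfies (H1).  All types that occur are assumed to be large.

Apply Theorem~\ref{T:Main} to the matrix $T\kappa$ over an algebraic closure of $\Omega(T)$.  Here $\nu=0$, because $L(\beta,T)\neq0$, and $C_P$ is replaced by $T^{\deg P}C_P$.  It follows that $L_s^*$ is irreducible in $\Omega[\cX_s,T]$.  The proof of Lemma~\ref{L:Stable}, applied to degrees in $T$, shows that for good $P$,
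\begin{equation} \label{E:PadT}
  \bigl(L^*_{s+\delta(P)}\bigr)^{[P]}=L_s^*\cdot E_P(\beta,T),\quad N_{s+\delta(P)}=N_s+r\deg P.
\end{equation}
In particular $N_s=rs/(q-1)+O(1)$.  The polynomial $L_s^*$ is not of the form $1-c\chi_\beta(P)T^{\deg P}$ for any $P$, because it has a reducible restriction.  So the two factors in~\eqref{E:PadT} are coprime.

We call $P$ \emph{admissible} if it is as in (H1) and its degree $f$ is an odd prime number different from $p$.  In this case $E_P(\beta,T)$ is separable.  Its splitting field over $\Omega(\cX_s)$ is generated by $\chi_\beta(P)^{1/f}$, and its Galois group $\ZZ/f\ZZ$ acts freely on the $rf$ roots.  By~\eqref{E:PadT}, the irreducible polynomial $L_s^*$ has a restriction with a simple root, and so it is separable.  Let $G_s$ be its Galois group.

We will use specialization in the following form.  The reciprocal roots of $L_s^*$ lie in the integral closure $\widetilde\cO$ of $\Omega[\cX_s]$ in the splitting field.  Put $s'=s-\delta(P)$, and let $\fP$ be a prime ideal of $\widetilde\cO$ above the subspace $P^{q-1}\cX_{s'}$.  Reduction modulo $\fP$ divides the roots into a set $I$ of size $N_{s'}$, which gives the roots of $L_{s'}^*$, and a set $J$ of size $r\deg P$, which gives those of $E_P$.  The decomposition group of $\fP$ preserves $I$ and $J$, and it acts on $I$ as the transitive group $G_{s'}$.  If $P$ is admissible, then it acts on $J$ as $\ZZ/f\ZZ$.

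\begin{lemma} \label{L:Block}
Let $\Delta$ be a block for a permutation group, and let $D$ be a subgroup that preserves two disjoint sets $I$ and $J$.  Suppose that $D$ is transitive on $I$, and that it acts on $J$ as a group of prime order $f\nmid\#I$ without fixed points.  If $\Delta$ meets both $I$ and $J$, then $\Delta\supseteq I$.
\end{lemma}

\begin{proof}
The $D$-translates of $\Delta$ cut $I$ into parts of equal size.  So the stabilizer of $\Delta$ in $D$ has index prime to $f$, and it has the same orbits on $J$ as $D$.  Hence $\Delta$ contains a $D$-orbit.  It is then $D$-stable, and so it contains $I$.
\end{proof}

\begin{proposition} \label{P:Primitive}
The group $G_s$ is primitive for all large $s$.
\end{proposition}

\begin{proof}
Suppose that $G_s$ has blocks of size $b$ with $1<b<N_s$.  Choose an admissible $P$ whose degree satisfies $f\nmid N_s$ and $rf<N_s/2$.  Then $\#I>N_s/2\geq b$, so by Lemma~\ref{L:Block} both $I$ and $J$ are unions of blocks.  Thus $b$ divides $N_s$ and $rf$, and hence $b\leq r$.

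Next we specialize at a fixed good prime $P_0$.  If one block meets both $I$ and $J$, then by transitivity every block that meets $I$ also meets $J$.  This gives $\#I\leq r^2\deg P_0$, which is false for large types.  So $I$ is a union of blocks, and $G_{s-\delta(P_0)}$ is imprimitive.  If the proposition fails, there is therefore an arbitrarily large $s_1$ such that $G_s$ has blocks of size between $2$ and $r$ for every $s\geq s_1$ with $s\equiv s_1\pmod{\delta(P_0)}$.

Let $\lambda_1,\lambda_2,\dots$ be the reciprocal roots of $L_{s_1}^*$.  We claim that $\lambda_i/\lambda_1$ is not constant for $i\neq1$.  Indeed, if $\lambda_i=c\lambda_1$, then $L_{s_1}^*(\beta,cT)=L_{s_1}^*(\beta,T)$ by irreducibility.  Let $P$ be one of two fixed primes of consecutive degrees as in (H1).  Comparing irreducible factors in~\eqref{E:PadT} gives $E_P(\beta,cT)=E_P(\beta,T)$.  Since $\kappa_P$ has nonzero trace, we get $c^{\deg P}=1$.  So $c=1$, contrary to separability.

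Because $L(\beta,T)=L(T\beta,1)$, the $\lambda_i$ are sections of $\cO(1)$ on the normalization $W$ of $\PP^{s_1}$ in the splitting field.  Apply Lemma~\ref{L:Meet} to $W$ and $\lambda_1$, with an admissible $P$ of large degree $f\nmid N_{s_1}$ and an eigenvalue $\alpha$ of $\kappa_P$.  No component of the locus $\lambda_1^f=\alpha\chi_\beta(P)$ lies in a divisor $\lambda_i=c\lambda_1$ with $i\neq1$, or in any of finitely many divisors fixed in advance.  We thus find $\beta\in\cX_{s_1}$ at which the following hold.
\begin{enumerate}
\item[(i)] The values of the $\lambda_i$ are distinct and nonzero.
\item[(ii)] The value of $\lambda_1$ is a reciprocal root of $E_P(\beta,T)$, and the values of the other $\lambda_i$ are not.
\item[(iii)] For the matrix $\lambda_1^{-1}\kappa$, the point $\beta$ is regular and $\nu=0$.
\end{enumerate}
For (iii) we use Lemma~\ref{L:Regular}(a).  We also use that $\nu=0$ for the matrix $c\kappa$ unless $1-T/c$ divides $L(\beta,T)$ for all $\beta$, which excludes only finitely many $c$.

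Let $k$ be a large multiple of $\deg P_0$, and put $s=s_1+\delta(P^k)$.  Choose prime ideals $\fP_1\subseteq\cdots\subseteq\fP_k\subseteq\fM$ of $\widetilde\cO$, where $\fP_j$ lies above $P^{j(q-1)}\cX_{s-\delta(P^j)}$ and $\fM$ lies above the point $\beta P^{k(q-1)}$.  Modulo $\fP_j$ there is a set $I_j$ of roots that gives the roots of $L^*_{s-\delta(P^j)}$ and a set $J_j$ that gives the roots of $E_P$, and all other roots vanish.  We have $I_{j-1}=I_j\sqcup J_j$, where $I_0$ is the set of all roots.  Moreover $f\nmid\#I_j$ and $\#I_j>r$.  By Lemma~\ref{L:Block} and induction on $j$, each $I_j$ is a union of blocks.

Let $\rho\in I_k$ be the root that reduces to $\lambda_1$ modulo $\fM$.  Its block $\Delta\subseteq I_k$ contains a second root $\rho'$.  By (i) and (ii), no other root is congruent to $\rho'$ modulo $\fM$.  So the decomposition group of $\fM$ fixes $\rho'$, and it preserves $\Delta$.

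On the other hand, by (iii) and Proposition~\ref{P:Normal}(b), the hypersurface $L_s^*=0$ is normal at $(\beta P^{k(q-1)},\lambda_1^{-1})$.  Its henselian local ring there is a domain.  This means that the decomposition group of $\fM$ is transitive on the roots congruent to $\rho$.  By (ii), one of these roots lies in $J_k$, and hence outside $\Delta$.  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Galois}]
Choose an admissible $P$ whose degree satisfies $f\nmid N$ and $N/2<rf<2N/3$.  This is possible for large $s$ by the prime number theorem.  The elements of the decomposition group that fix $J$ pointwise form a subgroup of index $f$.  Since $f\nmid\#I$, this subgroup is transitive on $I$, and we have $1<\#I<N/2$.  Marggraf's theorem~\cite[Thm.~7.4B]{DM96} says that a primitive group of degree $N$ contains $\Alt_N$ if it has a subgroup that is transitive on such a set $I$ and fixes the complement pointwise.  By Proposition~\ref{P:Primitive}, we conclude that $G_s\supseteq\Alt_N$.

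Now assume (H2), and suppose that $G_s=\Alt_N$.  The sign character of $L_s^*$ over $\Omega_0(\cX_s)$ then comes from $\Gal(\Omega_0^\sep/\Omega_0)$, and so every separable specialization of degree $N$ has this same sign character.  Let $P$ and $P'$ be admissible primes of a fixed degree $f$ as in (H2).  By~\eqref{E:PadT}, the polynomials $E_P(\beta,T)$ and $E_{P'}(\beta,T)$ have the same sign character over $\Omega_0(\cX_{s-\delta(P)})$.

Index the reciprocal roots of $E_P(\beta,T)$ by pairs $(i,j)$, where $i$ labels an eigenvalue of $\kappa_P$ and $j\in\ZZ/f\ZZ$.  An automorphism acts by $(i,j)\mapsto(\pi(i),cj+d_i)$, where $\pi$ is its action on the eigenvalues and $c$ gives its action on the $f$-th roots of unity.  As $f$ is odd, this permutation has sign $\operatorname{sgn}(\pi)\bigl(\frac cf\bigr)^r$.  So the eigenvalues of $\kappa_P$ and $\kappa_{P'}$ have the same sign character, contrary to (H2).
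\end{proof}

\section{Examples} \label{S:Examples}

\begin{example}
Let $q=2$ and $\kappa=1$, and write $\beta=\theta^3+e_1\theta^2+e_2\theta+e_3$.  Computing~\eqref{E:Trace} in the basis $u,u^2,u^3$ gives
\[
  L(\beta,T)=(1+T)\bigl(1+(e_1+e_2)T+(e_1e_2+e_3)T^2\bigr).
\]
Here $\nu=1$, and
\[
  D_3=(1+e_1)(1+e_2)+e_3.
\]
Restriction by $m=\theta$ amounts to setting $e_3=0$, and it gives the product of $D_2=1+e_1$ and $E_\theta=1+e_2$, as in~\eqref{E:Pad}.  These two components meet at $e_1=e_2=1$, where the surface $D_3=0$ is smooth.  This is the simplest instance of Proposition~\ref{P:Link}.
\end{example}

\begin{example}
Trivial factors do occur.  Let $P$ be a good prime for $\kappa_0$, and put $\kappa=P^{q-1}\kappa_0$.  By~\eqref{E:Pad}, the Euler factor $E_P$ of $\kappa_0$ divides the polynomial $D_s$ of $\kappa$ for every $s$.
\end{example}

\begin{example}
Theorem~\ref{T:Galois} needs a hypothesis beyond irreducibility.  Let $\phi_\theta(x)=\theta x+x^{q^2}$, which has complex multiplication by $\FF_{q^2}[\theta]$.  A $\tau$-stable line for $\kappa_\phi$ would be spanned by a vector $(1,y)$ with $y\,\sigma(y)=t-\theta$, and this is impossible for reasons of degree.  So $\kappa_\phi$ is irreducible, and Theorem~\ref{T:Main} applies.  However, $\kappa_P$ has trace zero for every prime of odd degree, so (H1) fails.  In this case $L(\beta,T)$ is a polynomial in $T^2$, and its Galois group is imprimitive.
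\end{example}

\end{document}
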